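\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{thm*}{Main Theorem}
\newtheorem*{lemma*}{Key Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator*{\colim}{colim}
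\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Kinf}{K^{\mathrm{inf}}}

\begin{document}

\title[Quillen--Lichtenbaum for wild division algebras]{On the Quillen--Lichtenbaum problem for wild division algebras and applications to reduced norms over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a division algebra over a complete discretely valued field, we compare the failure of \'etale descent for its $K$-theory with that for its residue algebra. The algebra may be wildly ramified and the residue field may have any finite $p$-rank. It follows that every central simple algebra over an $n$-dimensional local field satisfies the Quillen--Lichtenbaum conjecture, at every prime and in the same range of degrees as the field itself. As a corollary, we prove Matsukawa's conjecture that the reduced norm on $K_2$ is injective over all three-dimensional local fields. In characteristic $p$, we show that the $K$-groups of such algebras have no $p$-torsion from degree $n-1$ on. The proofs use the valuation filtration on topological Hochschild homology, and an extension to maximal orders of the rigidity theorem of Clausen, Mathew and Morrow.
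\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a central simple algebra over a field $F$ and let $\ell$ be a prime. The $\ell$-adic $K$-theory of $A$ maps to a theory that can be computed from Galois cohomology, the \emph{Selmer $K$-theory} (\cite{CM})
\begin{align*}
K^{\Sel}(A;\Z_\ell)=\begin{cases}L_{K(1)}K(A)&\text{if }\ell\ne\chr F,\\ \TC(A;\Z_\ell)&\text{if }\ell=\chr F.\end{cases}
\end{align*}
Suppose that $F$ has $\ell$-dimension $c$. By this we mean cohomological dimension if $\ell\neq\chr F$, and Kato's dimension otherwise. For $A=F$, the map
\begin{align}\label{eqn:ql}
K_i(A;\Z_\ell)\rightarrow K_i^{\Sel}(A;\Z_\ell)
\end{align}
is bijective for $i\ge c-1$ and injective for $i=c-2$. This is the Quillen--Lichtenbaum conjecture, now a consequence of \cite{Vo}, \cite{GL} and \cite{GH99}. For general $A$, the spectrum $K(A)$ is a summand of the $K$-theory of a Severi--Brauer variety. So (\ref{eqn:ql}) is still bijective in large degrees, but the bound obtained in this way grows with the index of $A$. The \emph{Quillen--Lichtenbaum problem} for central simple algebras asks for a bound that is independent of the index, and ideally equal to the bound for $F$.

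Over a nonarchimedean local field the problem is solved. The groups $K_i(A;\Z_\ell)$ were studied by Suslin and Yufryakov away from the residue characteristic (\cite{SY}), and by Hesselholt, Larsen and Lindenstrauss at the residue characteristic (\cite{HLL}). Matsukawa deduced that (\ref{eqn:ql}) is bijective for $i\geq1$ (\cite{Mat}). Here the residue field is perfect, so every division algebra has an unramified splitting field. This fails when the residue field is imperfect, as it is for higher local fields. For these, Matsukawa considered the kernel $SK_2(A)$ of the reduced norm $\Nrd\colon K_2(A)\to K_2(F)$. He proved that it vanishes in dimension at most two, and in dimension three if the first residue field has characteristic zero. He also showed that it can be nonzero from dimension four on. The remaining case is his conjecture:

\begin{conjecture}[\cite{Mat}]\label{conj:main}
For every central simple algebra $A$ over a three-dimensional local field, $SK_2(A)=0$.
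\end{conjecture}

In this paper, we solve the Quillen--Lichtenbaum problem for higher local fields of every dimension (Theorem \ref{thm:local}). An $n$-dimensional local field has $c=n+1$, so the range below is that of the field itself.

\begin{thm*}
Let $A$ be a central simple algebra over an $n$-dimensional local field and let $\ell$ be any prime. Then (\ref{eqn:ql}) is bijective for $i\ge n$ and injective for $i=n-1$.
\end{thm*}

Conjecture \ref{conj:main} follows (Theorem \ref{thm:sk2}). In characteristic $p$, we also find that $K_j(A)$ has no $p$-torsion for $j\ge n-1$ and is uniquely $p$-divisible for $j>n$ (Theorem \ref{thm:charp}).

The Main Theorem comes from a statement about an arbitrary complete discretely valued field whose residue field has characteristic zero or finite $p$-rank. It reduces the problem for a division algebra $D$ to the problem for its residue algebra, at the cost of one degree (Theorem \ref{thm:main}). This also settles the problem when the residue field is separably closed (Corollary \ref{cor:sep}). We do not settle it for arbitrary residue fields; see Question \ref{q:end}.

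The proof makes no use of a classification of wild division algebras. Let $\Lambda$ be the valuation ring of $D$. The associated graded ring of $D$ is always an Azumaya algebra over its own center, so its topological Hochschild homology is easy to control. We show that this is enough to control the logarithmic topological cyclic homology $\TC(\Lambda|D)$. In mixed characteristic, the main step is the following (Lemma \ref{lem:key}).

\begin{lemma*}
Suppose that the center of $D$ has characteristic zero and that its residue field has characteristic $p$ and $p$-rank $r$. Then the Adams self-map acts on $\pi_i(\TC(\Lambda|D)/p)$ injectively for $i\ge r-1$ and bijectively for $i\ge r$.
\end{lemma*}

To return to $K$-theory, we extend the rigidity theorem of \cite{CMM} to the noncommutative ring $\Lambda$ (Theorem \ref{thm:rigid}).

Several of our tools come from earlier work. Logarithmic $\TC$ was introduced by Hesselholt and Madsen (\cite{HM}) and was used for division algebras in \cite{HLL}. Relative $\TC$ is applied to wild algebras in low degrees in \cite{Mat}. The description of logarithmic $\THH$ by nonnegative weights follows Rognes, Sagave and Schlichtkrull (\cite{RSS}). Proving the Segal conjecture on an associated graded ring, and relating it to Quillen--Lichtenbaum statements, are ideas of Hahn and Wilson (\cite{HW}) and of Mathew (\cite{Ma2}). Comparing the Frobenius and the canonical map on an adic filtration is a method used in \cite{AKN}. The proof of rigidity combines the finiteness argument of \cite{CMM} with the argument on curves of Suslin, Gabber, Gillet--Thomason and Suslin--Voevodsky (see \cite{Ga}, \cite{GT}, \cite{SV}). In the latter we use norms in place of divisibility.

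We construct $\TC(\Lambda|D)$ and its filtration in \S\ref{sec:log} and state our results in \S\ref{sec:results}. The facts that we quote are collected in \S\ref{sec:prelim}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, using the rigidity theorem, whose proof is independent and occupies \S\ref{sec:rigid}. Higher local fields are treated in \S\ref{sec:app}.

\section{Notations}
A spectrum is \emph{$m$-truncated} if its homotopy groups vanish in degrees greater than $m$. This property is preserved by extensions, limits and filtered colimits. We write $X/\ell$ for $X\otimes\Sph/\ell$. The fiber of the cyclotomic trace $K\to\TC$ is denoted by $\Kinf$. For a central simple algebra $A$ we put
\begin{align*}
\Phi_\ell(A)=\fib\big(K(A;\Z_\ell)\rightarrow K^{\Sel}(A;\Z_\ell)\big).
\end{align*}
This spectrum is Morita invariant. If it is $m$-truncated, then (\ref{eqn:ql}) is injective for $i=m+1$ and bijective for $i\geq m+2$.

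A field $\kappa$ of characteristic $p$ has \emph{$p$-rank} $r$ if $[\kappa:\kappa^p]=p^r$. A $0$-dimensional local field is a finite field. An \emph{$n$-dimensional local field} is a complete discretely valued field whose residue field is an $(n-1)$-dimensional local field. The $\ell$-primary torsion subgroup of an abelian group $H$ is $H\{\ell\}$.

When $F$ is a complete discretely valued field, $\OO$ is its valuation ring, $\pi$ a uniformizer and $\kappa$ the residue field. For a central division algebra $D$ over $F$, we write $\Lambda$ for its valuation ring, $J$ for the maximal ideal of $\Lambda$, and $E=\Lambda/J$ for the residue algebra. The center of $E$ is a finite extension of $\kappa$, possibly inseparable.

\section{Logarithmic topological cyclic homology of a division algebra}\label{sec:log}
In this section, $F$ is a complete discretely valued field and $\kappa$ has characteristic $p$ and finite $p$-rank. Both $\THH$ and $\TC$ are $p$-completed.

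\subsection{The valuation filtration}
Let $R$ be a ring spectrum with a decreasing $\Z$-indexed filtration. The cyclic bar construction in filtered spectra gives a filtered spectrum $\THH^\star(R)$ with $S^1$-action, together with Frobenius maps
\begin{align*}
\varphi\colon\THH^w(R)\rightarrow\THH^{pw}(R)^{tC_p}.
\end{align*}
This structure is natural and lax symmetric monoidal in $R$. Its associated graded is $\THH(\gr R)$ with the usual Frobenius (see \cite[Appendix A]{AMMN}, \cite{AR}). For $w\ge0$ we have $pw\geq w$, so $\THH^w(R)$ is a cyclotomic spectrum.

\begin{defn}
Filter $D$ by the fractional ideals $J^w$, $w\in\Z$. We set
\begin{align*}
T^w=\THH^w(D),\qquad \TC(\Lambda|D)=\TC(T^0).
\end{align*}
\end{defn}
All the spectra $T^w$ are connective.

\begin{prop}\label{prop:loc}
There is a cofiber sequence of cyclotomic spectra
\begin{align*}
\THH(E)\rightarrow\THH(\Lambda)\rightarrow T^0
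\end{align*}
whose first map is the transfer. Moreover, $T^1$ is the fiber of the reduction map $\THH(\Lambda)\to\THH(E)$.
\end{prop}
\begin{proof}
We may argue before $p$-completion. Filter $\Lambda$ by the powers of $J$ and place $E$ in weight $0$. As a filtered right $\Lambda$-module, $J$ is free on a generator of weight $1$. So $E$ is a perfect filtered module, and $E\otimes^L_\Lambda D=0$ as a filtered module. Consider the filtered ring spectra $H=\REnd_\Lambda(E)$ and $B=\REnd_\Lambda(\Lambda\oplus E)$. Base change to $D$ gives a map $B\to D$. Its restriction to $\Lambda\times H$ is the projection to $\Lambda$ followed by the inclusion. Since $\THH^\star$ preserves finite products, we get a map $\THH^\star(\Lambda)\to\THH^\star(B)$ and a null sequence
\begin{align*}
\THH^\star(H)\rightarrow\THH^\star(B)\rightarrow\THH^\star(D),
\end{align*}
both compatible with Frobenius.

We claim that the map is an equivalence and that the sequence is a cofiber sequence. This can be checked on the colimit of the filtration and on the associated graded, where we may forget the grading. In both cases it is Morita invariance and the localization theorem for $\THH$ (\cite{BM}). Indeed, $D$ and $\gr D$ are obtained from $\Lambda$ and $\gr\Lambda$ by inverting a normal element with quotient $E$.

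The resolution $J\to\Lambda$ of $E$ shows that $H^w=0$ for $w\ge1$ and that $H^0=E$. Hence $\THH^1(H)=0$ and $\THH^0(H)=\THH(E)$. Finally, $\THH^0(\Lambda)=\THH(\Lambda)$ and $\gr^0\THH^\star(\Lambda)=\THH(E)$. Both assertions follow.
\end{proof}

Quillen's localization sequence $K(E)\to K(\Lambda)\to K(D)$ now shows that the cyclotomic trace of $D$ factors as $K(D)\to\TC(\Lambda|D)\to\TC(D)$, and that
\begin{align}\label{eqn:fiber}
\fib\big(K(D;\Z_p)\to\TC(\Lambda|D)\big)\simeq\cofib\big(\Kinf(E;\Z_p)\to\Kinf(\Lambda;\Z_p)\big).
\end{align}

\subsection{Completeness}
If we forget the circle action, $T^\star$ is a module over the filtered ring $F$. So an element $a\in\OO$ that generates $J^m$ gives equivalences $T^w\simeq T^{w+m}$. Under these, the transition map $T^{w+m}\to T^w$ is multiplication by $a$.

\begin{lemma}\label{lem:complete}
We have $\lim_wT^w=0$. The same holds for $(T^w)^{hS^1}$, $(T^w)^{tS^1}$ and $(T^w)^{tC_p}$.
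\end{lemma}
\begin{proof}
If $\chr F=0$, take $a=p$ and use that $T^w$ is $p$-complete.

Let $\chr F=p$. The homotopy groups of $\THH(\OO)$ are finite $\OO$-modules by \S\ref{sec:charp}. So are those of $\THH(\Lambda)\otimes_{\THH(\OO)}\OO=\mathrm{HH}(\Lambda/\OO)$. Using the Postnikov filtration of $\THH(\OO)$, we see that the same is true of $\THH(\Lambda)$, and therefore of $T^1$. Thus $T^1$ is $\pi$-complete, and we take $a=\pi$.

The last assertion holds because homotopy orbits for $S^1$ and $C_p$ commute with limits of towers of connective spectra.
\end{proof}

\section{Main Results}\label{sec:results}

\begin{thm}\label{thm:main}
Let $D$ be a central division algebra over a complete discretely valued field with residue field $\kappa$, and let $E$ be its residue algebra. For every prime $\ell$, there are an endomorphism $\theta$ of $\Phi_\ell(E)$ and a map
\begin{align*}
\cofib(\theta)\rightarrow\Phi_\ell(D)
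\end{align*}
in each of the following cases, with the stated property.
\begin{enumerate}[(i)]
\item If $\ell\ne\chr\kappa$, the map is an equivalence.
\item If $\ell=p=\chr\kappa$ and $\kappa$ has finite $p$-rank $r$, its cofiber is $(r-2)$-truncated.
\end{enumerate}
\end{thm}
\begin{proof}
This is the subject of \S\ref{sec:proof}.
\end{proof}

\begin{cor}\label{cor:sep}
Suppose that $\kappa$ is separably closed, of characteristic $p$ and $p$-rank $r$. Then $K_i(D;\Z_p)\to K_i^{\Sel}(D;\Z_p)$ is bijective for $i\ge r$ and injective for $i=r-1$.
\end{cor}
\begin{proof}
Here $E$ is a separably closed field, so $\Phi_p(E)=0$ by \cite{GL} and \cite{GH99}.
\end{proof}

One ingredient of Theorem \ref{thm:main} may be of use elsewhere.

\begin{thm}\label{thm:rigid}
Let $\Lambda$ be the valuation ring of a central division algebra over a complete discretely valued field. For every prime $\ell$, reduction gives an equivalence $\Kinf(\Lambda)/\ell\simeq\Kinf(E)/\ell$.
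\end{thm}
\begin{proof}
The proof is given in \S\ref{sec:rigid}.
\end{proof}

Iterating Theorem \ref{thm:main} gives the following three results. They are proved in \S\ref{sec:app}.

\begin{thm}\label{thm:local}
Let $A$ be a central simple algebra over an $n$-dimensional local field. Then $\Phi_\ell(A)$ is $(n-2)$-truncated for every prime $\ell$.
\end{thm}

\begin{remark}
The bound cannot be lowered. Take $A=F$, with last residue field $\mathbb F_q$ and $\ell\nmid q$. Then $\theta=0$ at each step, so $\Sigma^n\Phi_\ell(\mathbb F_q)$ is a summand of $\Phi_\ell(F)$. Moreover, $\pi_{-2}\Phi_\ell(\mathbb F_q)=\Z_\ell$.
\end{remark}

\begin{thm}\label{thm:charp}
Let $A$ be a central simple algebra over an $n$-dimensional local field of characteristic $p$, with $n\geq1$. Then $K_j(A)$ has no $p$-torsion for $j\ge n-1$, and is uniquely $p$-divisible for $j>n$.
\end{thm}

\begin{thm}[Conjecture \ref{conj:main}]\label{thm:sk2}
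Let $A$ be a central simple algebra over a three-dimensional local field $F$. Then $\Nrd\colon K_2(A)\to K_2(F)$ is injective.
\end{thm}

\begin{cor}
In the situation of Theorem \ref{thm:sk2}, let $m$ be the period of $A$. There is an exact sequence
\begin{align*}
0\rightarrow K_2(A)\xrightarrow{\Nrd}K_2(F)\rightarrow\tfrac1m\Z/\Z\rightarrow0,
\end{align*}
where the last map is cup product with $[A]$ followed by Kato's isomorphism $H^4(F,\Q/\Z(3))\cong\Q/\Z$.
\end{cor}
\begin{proof}
The cokernel of $\Nrd$ is determined in \cite{Mat}, and Theorem \ref{thm:sk2} gives exactness on the left.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological Hochschild homology in characteristic $p$}\label{sec:charp}
By B\"okstedt's theorem, $\pi_*\THH(\Fp)=\Fp[u]$ with $|u|=2$. The rings $\THH(\Fp)^{tC_p}$ and $\TP(\Fp)$ are $2$-periodic. For a connective $\THH(\Fp)$-module $X$ with $S^1$-action, we write $X/u=X\otimes_{\THH(\Fp)}\Fp$. There are natural equivalences (\cite[\S IV.4]{NS}, \cite[\S6]{BMS})
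\begin{align}\label{eqn:tate}
X^{tC_p}\simeq X^{tS^1}/p\simeq(X/u)^{tS^1}.
\end{align}

Let $R$ be a regular $\Fp$-algebra with a $p$-basis of $d$ elements. Then $\pi_*\THH(R)=\Omega_R^*[u]$ by \cite{He96}. Through the Cartier isomorphism, $\varphi$ identifies $\THH(R)^{tC_p}$ with $\THH(R)[u^{-1}]$. In particular,
\begin{align}\label{eqn:segal}
\fib\big(\varphi\colon\THH(R)\to\THH(R)^{tC_p}\big)\text{ is $(d-3)$-truncated.}
\end{align}
This is the Segal conjecture for $R$; see \cite{He18} and \cite[\S8]{BMS} for smooth algebras, and \cite{Ma1} for regular $F$-finite rings.

If $M/k$ is a finite Galois extension and $B$ is any $k$-algebra, \'etale base change gives
\begin{align}\label{eqn:etale}
\pi_*\THH(B\otimes_kM)=\pi_*\THH(B)\otimes_kM,
\end{align}
and the transfer is $1\otimes\mathrm{tr}_{M/k}$.

\subsection{The cyclotomic trace}\label{sec:trace}
For a connective $p$-complete cyclotomic spectrum $X$, we have $X^{tS^1}=(X^{tC_p})^{hS^1}$ and $\TC(X)=\fib(\varphi-\mathrm{can}\colon X^{hS^1}\to X^{tS^1})$ by \cite{NS}. We also use the following facts.
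\begin{enumerate}[(a)]
\item On associative rings, $\Kinf/\ell$ is invariant under nilpotent extensions (\cite{DGM}) and satisfies excision (\cite{GH06}).
\item The functor $\TC/\ell$ commutes with colimits of connective cyclotomic spectra (\cite[\S2]{CMM}).
\item If $S$ is a commutative henselian local ring with residue field $k$, then $\Kinf(S)/\ell\simeq\Kinf(k)/\ell$, for connective $K$-theory (\cite[Theorem A]{CMM}).
\end{enumerate}

\subsection{The Adams self-map}\label{sec:adams}
Put $(N,s)=(p-1,1)$ if $p$ is odd, and $(N,s)=(4,4)$ if $p=2$. In both cases $N=s(p-1)$. The Adams map
\begin{align*}
v\colon\Sigma^{2N}\Sph/p\rightarrow\Sph/p
\end{align*}
has Adams filtration $s$. So it is a composite of $s$ maps that vanish on mod-$p$ homology. For every spectrum $X$ one has $(L_{K(1)}X)/p=(X/p)[v^{-1}]$. See \cite{Ad}, \cite{Bo} and \cite{Ra}.

Let $U$ be the $p$-completion of $\THH(\Z_p/\Sph[z])$, where $z\mapsto p$. By \cite[\S11]{BMS}, it is a cyclotomic ring spectrum with
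\begin{align*}
\pi_*U=\Z_p[u],\quad\pi_*U^{hS^1}=\Z_p[[z]][u,t]/(ut-(z-p)),\quad\pi_*U^{tS^1}=\Z_p[[z]][\sigma^{\pm1}].
\end{align*}
Here $\mathrm{can}(u)=(z-p)\sigma$, $\varphi(u)=\sigma$ and $\varphi(z)=z^p$. The ring $U^{tS^1}$ maps to $\TP(\OO_{\mathbb C_p};\Z_p)$, in which the Bott element is not nilpotent modulo $p$ (\cite{He06}). Hence $L_{K(1)}(U^{tS^1})\ne0$.

\subsection{Descent spectral sequences}\label{sec:descent}
Let $A$ be a central simple algebra over a field $F$ of finite $\ell$-dimension, and put $W=\Q_\ell/\Z_\ell$. Selmer $K$-theory with coefficients in $A$ satisfies \'etale hyperdescent (\cite[\S\S5, 7]{CM}). By Morita invariance, its homotopy sheaves are those of the split algebra. For $\ell\ne\chr F$ this gives a spectral sequence
\begin{align}\label{eqn:ss}
H^a(F,W(b))\Longrightarrow K^{\Sel}_{2b-a}(A;W).
\end{align}
For $\ell=\chr F$, write $\nu(i)=\colim_mW_m\Omega^i_{\log}$. By \cite{GH99} we get exact sequences
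\begin{align}\label{eqn:ssp}
0\to H^1(F,\nu(i+1))\to K_i^{\Sel}(A;W)\to H^0(F,\nu(i))\to0.
\end{align}
Both constructions are natural in $F$. Extension of scalars $K(F)\to K(A)$ is a rational equivalence, and it acts on the cohomology groups above as multiplication by $\deg A$.

By \cite{Vo} and \cite{BK}, the groups $H^i(F,W(i))$ and $H^0(F,\nu(i))$ are identified with $K_i^M(F)\otimes W$. For $\ell\ne\chr F$, the edge map of (\ref{eqn:ss}) for $A=F$ fits in a natural exact sequence (\cite{Le}, \cite{MS})
\begin{align}\label{eqn:k3}
K_3(F)\otimes W\to H^1(F,W(2))\to K_2(F)\{\ell\}\to0.
\end{align}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Until \S\ref{sec:end}, we assume that $\kappa$ has characteristic $p$ and $p$-rank $r$, and we put $d=r+1$. We keep the conventions of \S\ref{sec:log}, and write
\begin{align*}
C^w=(T^w)^{hS^1},\qquad P^w=(T^w)^{tS^1}.
\end{align*}

\subsection{The graded pieces}

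\begin{lemma}\label{lem:graded}
Let $w\in\Z$.
\begin{enumerate}[(i)]
\item The spectrum $(\gr^wT)/u$ is $d$-truncated.
\item The fiber of $\varphi\colon\gr^wT\to(\gr^{pw}T)^{tC_p}$ is $(d-3)$-truncated.
\item If $p\nmid w$, then $(\gr^wT)^{tC_p}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $G=\gr D$ is a graded division ring, finite over its center. The center has the form $k[\varpi^{\pm1}]$ with $k/\kappa$ finite. By the graded Wedderburn theorem (\cite[Chapter 2]{TW}), $G\otimes_kk^{\mathrm{sep}}$ is a matrix algebra over a graded division ring $G'$ with center $k^{\mathrm{sep}}[\varpi^{\pm1}]$. The degree zero part of $G'$ is a purely inseparable field extension of $k^{\mathrm{sep}}$, so it has no nontrivial automorphism over $k^{\mathrm{sep}}$. The ring $G'$ is generated by this field, one homogeneous unit and its inverse. It is therefore commutative. Thus, for some finite Galois extension $M/k$ with group $\Gamma$, the ring $G\otimes_kM$ is a matrix algebra over $R=M[\varpi^{\pm1}]$. This ring $R$ has a $p$-basis of $d$ elements.

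Put $X=\THH(G\otimes_kM)\simeq\THH(R)$. Then (i) follows from (\ref{eqn:etale}) and $\pi_*X=\Omega_R^*[u]$.

By (\ref{eqn:etale}), the groups $\pi_iX$ are free $\Fp[\Gamma]$-modules and $\THH(G)=X^{h\Gamma}$. We claim that $(X^{h\Gamma})_{hC_p}\to(X_{hC_p})^{h\Gamma}$ is an equivalence. Both sides commute with the limit over the Postnikov tower of $X$. So we may replace $X$ by a single homotopy group $V$. The group $C_p$ acts trivially on $V$, since it acts through $S^1$. Then $V_{hC_p}=\bigoplus_{j\ge0}\Sigma^jV$, and the claim is clear.

Hence $\THH(G)^{tC_p}=(X^{tC_p})^{h\Gamma}$. By (\ref{eqn:segal}), the Frobenius of $\THH(G)$ has $(d-3)$-truncated fiber. The map in (ii) is a retract of this Frobenius, which proves (ii). If $p\nmid w$, then $0\to(\gr^wT)^{tC_p}$ is also a retract of it. So $(\gr^wT)^{tC_p}$ is bounded above. Being periodic, it is zero.
\end{proof}

Taking homotopy fixed points, we see that $\varphi\colon\gr^wC\to\gr^{pw}P$ has $(d-3)$-truncated fiber and that $\gr^wP=0$ for $p\nmid w$.

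We now allow poles. For $w\le0$ we have $pw\le w$, so the canonical map $C^w\to P^w$ may be followed by $P^w\to P^{pw}$. Define
\begin{align*}
Y^w=\fib\big(\varphi-\mathrm{can}\colon C^w\rightarrow P^{pw}\big)\qquad(w\le0).
\end{align*}
In particular, $Y^0=\TC(\Lambda|D)$.

\begin{lemma}\label{lem:poles}
For every $w\le0$, the cofiber of $Y^0\to Y^w$ is $(d-3)$-truncated.
\end{lemma}
\begin{proof}
Let $w\le-1$. The cofiber of $Y^{w+1}\to Y^w$ is the fiber of
\begin{align*}
\varphi-\mathrm{can}\colon\gr^wC\rightarrow P^{pw}/P^{pw+p}\simeq\gr^{pw}P.
\end{align*}
Since $w\ge pw+1$, the canonical map on $C^w$ factors through $P^{pw+1}$. It therefore contributes zero here. So the cofiber is the fiber of $\varphi$, which is $(d-3)$-truncated. The lemma follows by induction on $-w$.
\end{proof}

\subsection{The equi-characteristic case}

\begin{prop}\label{prop:equal}
If $\chr F=p$, then the fiber of $\TC(\Lambda|D)\to\TC(D)$ is $(d-3)$-truncated.
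\end{prop}
\begin{proof}
Here $T^\star$ is a $\THH(\Fp)$-module with colimit $\THH(D)$. By Lemmas \ref{lem:complete} and \ref{lem:graded}(i), each $T^w/u$ is concentrated in degrees $[0,d]$. The Tate construction commutes with filtered colimits of uniformly bounded spectra. So (\ref{eqn:tate}) gives
\begin{align*}
\colim_wP^w/p\simeq\TP(D)/p,\qquad\colim_w\,(T^w)^{tC_p}\simeq\THH(D)^{tC_p}.
\end{align*}
Let $V^w$ be the fiber of $\varphi\colon T^w\to(T^{pw})^{tC_p}$. By Lemmas \ref{lem:complete} and \ref{lem:graded}, every $V^w$ is $(d-3)$-truncated. So $(-)^{hS^1}$ commutes with $\colim_wV^w$, which is the fiber of the Frobenius of $\THH(D)$. The fiber sequences $(V^w)^{hS^1}\to C^w\to P^{pw}$ now give $\colim_wC^w/p\simeq\THH(D)^{hS^1}/p$.

Hence $\TC(D)$ is the $p$-completion of $\colim_wY^w$. By Lemma \ref{lem:poles}, the fiber of $Y^0\to\colim_wY^w$ is $(d-4)$-truncated. Its $p$-completion is $(d-3)$-truncated.
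\end{proof}

\subsection{Mixed characteristic case}
Suppose that $\chr F=0$, and write $p\Lambda=J^e$. Give $\Q_p$ the filtration induced from $D$. Put $T_0^\star=\THH^\star(\Q_p)$, and define $C_0^\star$ and $P_0^\star$ as before. Then $T^\star$ is a $T_0^\star$-module, compatibly with Frobenius. The filtration on $T_0^\star$ jumps only at multiples of $e$.

Let $R=T_0^0$ and $\bar R=\gr^0T_0$. Since $\gr\Q_p$ is a Laurent polynomial ring over $\Fp$,
\begin{align}\label{eqn:Rbar}
\pi_*\bar R=\Fp[u]\oplus\Fp[u]\lambda,\qquad|\lambda|=1.
\end{align}
Forgetting the circle action, multiplication by $p^j$ identifies the $R$-module $T_0^{je}$ with $R$. It also gives $T^w\otimes_RT_0^{je}\simeq T^{w+je}$. In particular, $\bar R\simeq R/p$ and
\begin{align}\label{eqn:window}
T^w/p\simeq T^w\otimes_R\bar R\simeq T^w/T^{w+e}.
\end{align}
For $w\le j\le w+e$, the action of $T_0^\star$ makes $T^j/T^{w+e}$ an $\bar R$-module. So $T^w/p$ is a finite extension of the $\bar R$-modules $\gr^jT$ with $w\le j<w+e$. By Lemma \ref{lem:graded}(i),
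\begin{align}\label{eqn:modu}
\text{the cofiber of $u$ on $T^w/p$ is $d$-truncated.}
\end{align}

Let $N$, $s$ and $v$ be as in \S\ref{sec:adams}, and put $h=se$.

\begin{lemma}\label{lem:lift}
The composite of $v$ with the unit $\Sph/p\to\TC(T_0^0)/p$ lifts to a map
\begin{align*}
\tilde v\colon\Sigma^{2N}\Sph/p\rightarrow\TC(T_0^h)/p.
\end{align*}
The restriction of $\tilde v$ to the bottom cell has nonzero image in $\pi_{2N}(T_0^h/p)\cong\Fp$.
\end{lemma}
\begin{proof}
The layers $\TC(\gr^{je}T_0)$ of the tower $\{\TC(T_0^{je})\}_{j\ge0}$ are modules over $\TC(\Fp)$, hence over $K(\Fp;\Z_p)=\Z_p$. Modulo $p$ they are $\Fp$-module spectra. If a map vanishes on mod-$p$ homology, then its composite with any map to an $\Fp$-module spectrum is null. As $v$ is a composite of $s$ such maps, it lifts through $s$ stages of the tower.

Filter $\Sph[z^{\pm1}]$ by the submodules $z^{\lceil w/e\rceil}\Sph[z]$. The filtered ring $\Q_p$ is $\Z_p\otimes_{\Sph[z]}\Sph[z^{\pm1}]$. Passing to $\THH$ relative to $\Sph[z^{\pm1}]$ gives an equivariant filtered map $T_0^\star\to U^\star$. Here $U^{je}\simeq U$ for all $j$, and $U^h\to U^0$ is multiplication by $z^s$.

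The bottom cell of $\tilde v$ gives an element $gu^N$ of $\pi_{2N}((U^h)^{hS^1}/p)=\Fp[[z]]u^N$. Put $f=z^sg$. Then $fu^N\in\pi_{2N}(U^{hS^1}/p)$ is the image of the bottom cell of $v$. It comes from the sphere, so $\varphi$ and $\mathrm{can}$ agree on it:
\begin{align*}
f(z^p)=z^Nf(z).
\end{align*}
Since $U^{tS^1}/p$ has no odd homotopy, the action of $v$ on it is determined by the bottom cell. So $f=0$ would give $L_{K(1)}(U^{tS^1})=0$, which is false. Thus $f\ne0$, and its order of vanishing is $N/(p-1)=s$. Hence $g$ is a unit, and $gu^N$ has nonzero image in $\pi_{2N}(U^h/p)$. This image factors through $\pi_{2N}(T_0^h/p)$.
\end{proof}

Let $c\colon\Sigma^{2N}\Sph/p\to C_0^h/p$ be the map underlying $\tilde v$. Multiplication by $c$ gives equivariant maps $\Sigma^{2N}T^{w-h}/p\to T^w/p$. Let $Q^w$ denote the cofiber.

\begin{lemma}\label{lem:Q}
For every $w$, the spectrum $Q^w$ is $(2N+d-2)$-truncated.
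\end{lemma}
\begin{proof}
We may forget the circle action. The map in question is obtained by applying $T^{w-h}\otimes_R-$ to an $R$-linear map
\begin{align*}
c_R\colon\Sigma^{2N}R/p\rightarrow T_0^h/p\simeq\bar R.
\end{align*}
By (\ref{eqn:Rbar}), $u^N\colon\pi_j\bar R\to\pi_{j+2N}\bar R$ is bijective for $j=0,1$. Therefore $c_R=u^N\circ\Sigma^{2N}\gamma$ for some $R$-linear map $\gamma\colon R/p\to\bar R\simeq R/p$. By Lemma \ref{lem:lift}, $\gamma$ is bijective on $\pi_0=\Fp$.

We claim that $\gamma$ is an equivalence. As $\Q_p$ is commutative, there is an augmentation $R\to\Z_p$, and $\gamma\otimes_R\Z_p$ is an automorphism of $\Fp$. If the cofiber of $\gamma$ were nonzero, its lowest nonzero homotopy group $H$ would satisfy $H\otimes_{\pi_0R}\Z_p=0$. Since $\pi_0R/p=\Fp$, this gives $H/p=0$. But $H$ is killed by a power of $p$, so $H=0$, a contradiction.

Thus $Q^w$ is equivalent to the cofiber of $u^N$ on $T^{w-h}/p$. By (\ref{eqn:modu}), it is $(2(N-1)+d)$-truncated.
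\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
The cofiber of $v\colon\Sigma^{2N}Y^0/p\to Y^0/p$ is $(2N+d-2)$-truncated. Consequently, $v$ is injective on $\pi_i(Y^0/p)$ for $i\ge d-2$ and bijective for $i\ge d-1$.
\end{lemma}
\begin{proof}
The map $\varphi c$ takes values in $P_0^{ph}/p$. We first show that multiplication by it,
\begin{align}\label{eqn:phic}
\varphi c\colon\Sigma^{2N}P^{-ph}/p\rightarrow P^0/p,
\end{align}
is an equivalence. By Lemma \ref{lem:complete}, it suffices to check this on graded pieces. In weights prime to $p$, both sides vanish. In weight $pw$, the Frobenius compares it with $c\colon\Sigma^{2N}\gr^{w-h}C/p\to\gr^wC/p$. By Lemmas \ref{lem:graded} and \ref{lem:Q}, its cofiber is therefore bounded above. This cofiber is a module over $\gr^0P_0$, hence over the periodic ring $\TP(\Fp)$. So it is zero.

Now consider (\ref{eqn:phic}) together with
\begin{align*}
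c\colon\Sigma^{2N}C^{-h}/p\rightarrow C^0/p.
\end{align*}
These two maps commute with $\varphi$, because $\varphi$ is multiplicative. They also commute with $\mathrm{can}$. Indeed, each of the two composites is $\mathrm{can}\colon C^{-h}\to P^{-h}$ followed by multiplication by a map to $P_0^h/p$. For one composite this map is $\mathrm{can}\,c$, and for the other it is the image of $\varphi c$. The lift $\tilde v$ provides a homotopy between them.

Taking fibers of $\varphi-\mathrm{can}$, we obtain the second map in
\begin{align*}
\Sigma^{2N}Y^0/p\rightarrow\Sigma^{2N}Y^{-h}/p\rightarrow Y^0/p.
\end{align*}
The composite is multiplication by $\tilde v$ for the $\TC(T_0^0)$-module structure of $Y^0$, so it is $v$. By Lemma \ref{lem:poles}, the cofiber of the first map is $(2N+d-2)$-truncated; reduction modulo $p$ accounts for one degree. Since (\ref{eqn:phic}) is an equivalence, the cofiber of the second map is $(Q^0)^{hS^1}$. It is $(2N+d-2)$-truncated by Lemma \ref{lem:Q}.
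\end{proof}

\begin{cor}\label{cor:mixed}
If $\chr F=0$, then the fiber of $\TC(\Lambda|D)\to L_{K(1)}\TC(\Lambda|D)$ is $(d-3)$-truncated.
\end{cor}
\begin{proof}
Let $X$ be the fiber. By Lemma \ref{lem:key}, $X/p$ is $(d-3)$-truncated. So $\pi_iX/p=0$ for $i\ge d-2$. These groups $\pi_iX$ are derived $p$-complete, hence zero.
\end{proof}

\subsection{End of the proof}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\ell\ne\chr\kappa$. Then $\TC/\ell$ vanishes on $\Lambda$ and $E$, so Theorem \ref{thm:rigid} says that $K(\Lambda;\Z_\ell)\simeq K(E;\Z_\ell)$. By the localization sequence, $K(D;\Z_\ell)$ is the cofiber of an endomorphism of $K(E;\Z_\ell)$. Since $L_{K(1)}$ is exact, (i) follows.

Suppose that $\ell=p=\chr\kappa$. By Theorem \ref{thm:rigid}, both terms on the right of (\ref{eqn:fiber}) are $\Phi_p(E)$. This defines $\theta$ and gives a fiber sequence
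\begin{align*}
\cofib(\theta)\rightarrow K(D;\Z_p)\rightarrow\TC(\Lambda|D).
\end{align*}
The spectrum $\Phi_p(E)$ is a module over $K(\Fp;\Z_p)=\Z_p$, so it is $K(1)$-acyclic. Hence $L_{K(1)}K(D)\simeq L_{K(1)}\TC(\Lambda|D)$.

In either characteristic, the map $K(D;\Z_p)\to K^{\Sel}(D;\Z_p)$ therefore factors through $\TC(\Lambda|D)$. This gives a map $\cofib(\theta)\to\Phi_p(D)$ whose cofiber is the fiber of $\TC(\Lambda|D)\to K^{\Sel}(D;\Z_p)$. By Proposition \ref{prop:equal} and Corollary \ref{cor:mixed}, that fiber is $(d-3)$-truncated, and $d-3=r-2$.
\end{proof}

\section{Rigidity for maximal orders}\label{sec:rigid}
We now prove Theorem \ref{thm:rigid}. We first treat a constant algebra over a smooth henselian base. We then pass to $\Lambda$ by the method of \cite[\S4]{CMM}.

\subsection{Constant algebras}
Let $B$ be a central simple algebra over an infinite field $k$. Let $M/k$ be a finite Galois extension with group $\Gamma$ that splits $B$. For an affine $k$-scheme $X$, define $\Psi(X)$ as the cofiber of the transfer:
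\begin{align*}
\Psi(X)=\cofib\big(K(B\otimes_k\OO(X)\otimes_kM)_{h\Gamma}\rightarrow K(B\otimes_k\OO(X))\big).
\end{align*}
The functor $\Psi$ commutes with filtered colimits of rings and has transfers along finite flat maps. It is homotopy invariant on regular schemes, and it vanishes on $M$-schemes.

\begin{lemma}\label{lem:curve}
Let $X$ be a smooth irreducible affine $k$-variety, let $x\in X(k)$ and put $S=\widehat\OO_{X,x}$. If $\alpha\in\pi_i\Psi(X)$ vanishes at $x$, then it vanishes in $\pi_i\Psi(S)$.
\end{lemma}
\begin{proof}
We use induction on $n=\dim X$. The case $n=0$ is trivial.

\emph{A relative curve.} Let $\bar X$ be a projective closure of $X$ and put $X_\infty=\bar X\setminus X$. Choose forms $f_0,\dots,f_{n-1}$ of the same large degree such that $f_0(x)\ne0$ and such that $f_1,\dots,f_{n-1}$ vanish at $x$ with independent differentials. Choose the latter so that they cut out a curve on $\bar X$ and a finite set on $X_\infty$. Let $b_j\in S$ be the image of $f_j/f_0$, and put
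\begin{align*}
\bar C=\{f_j=b_jf_0\text{ for }1\le j<n\}\subset\bar X_S,\quad C=\bar C\cap X_S,\quad C_\infty=\bar C\cap(X_\infty)_S.
\end{align*}
Then $C_\infty$ is finite over $S$. The scheme $C$ is an affine relative complete intersection curve over $S$, smooth at the point $x$ of the closed fiber.

Let $g_0$ be the tautological section of $C$. Choose a smooth irreducible affine locally closed subvariety $X'\subset X$ of dimension $n-1$ through $x$, on which the functions $f_j/f_0$ are \'etale coordinates. By Hensel's lemma, $C$ has a section $g_1$ through $x$ that maps into $X'$. By induction, $g_1^*\alpha=0$. So it suffices to prove that $g_0^*=g_1^*$ on $\pi_i\Psi(X)$.

\emph{The action of divisors.} Let $Z$ be an effective Cartier divisor on $\bar C$ that is contained in $C$. It is proper and affine, hence finite over $S$. It is also flat, because the fibers of $C$ are Cohen--Macaulay curves. Pullback to $Z$ followed by transfer defines $Z^*\colon\pi_i\Psi(X)\to\pi_i\Psi(S)$. These maps have three properties.
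\begin{enumerate}[(1)]
\item $(Z+Z')^*=Z^*+Z'^*$. This follows from the additivity theorem, since $\OO(-Z)$ is trivial on the semilocal scheme $Z'$.
\item $Z^*=0$ if $Z$ admits the structure of an $M$-scheme over $k$, since then $\Psi(Z)=0$.
\item $Z^*$ depends only on the class of $Z$ in the group $\Pic(\bar C,C_\infty)$ of line bundles trivialized along $C_\infty$. Indeed, let $s_0,s_1$ be sections of one line bundle that restrict to the same trivialization. The zero scheme of $(1-t)s_0+ts_1$ is finite and flat over $S[t]$, for the reasons just given. Now apply homotopy invariance.
\end{enumerate}

\emph{The class $[g_0]-[g_1]$ is a norm.} Use the subscript $m$ for reduction modulo the $(m+1)$-st power of the maximal ideal of $S$. There are exact sequences
\begin{align*}
H^1(\bar C_0,\mathcal N_m)\rightarrow\Pic(\bar C_{m+1},C_{\infty,m+1})\rightarrow\Pic(\bar C_m,C_{\infty,m})\rightarrow0
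\end{align*}
with $\mathcal N_m$ coherent, and similar sequences after base change to $M$. On the left-hand terms, the norm from $M$ to $k$ is $1\otimes\mathrm{tr}_{M/k}$, which is surjective. The class $[g_0]-[g_1]$ is trivial for $m=0$. So we can construct, one $m$ at a time, compatible classes over $M$ whose norms are its reductions. By Grothendieck's existence theorem they come from a class $\xi\in\Pic(\bar C_M,C_{\infty,M})$.

The difference between the norm of $\xi$ and $[g_0]-[g_1]$ is a pair $(\mathcal L,\tau)$ that is trivial for every $m$. The sections of $\mathcal L_m$ that extend $\tau$ form a nonempty affine space under a module of finite length. By the Mittag-Leffler condition and the theorem on formal functions, $\tau$ extends to a section of $\mathcal L$. On $\bar C_0$ this section is a global function equal to $1$ on $C_{\infty,0}$. Since $C_0$ is affine, $C_{\infty,0}$ meets every component of $\bar C_0$. So the section vanishes nowhere, and $[g_0]-[g_1]$ is the norm of $\xi$.

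\emph{Conclusion.} Twisting by a high power of an ample bundle, write $\xi=[Z_1]-[Z_0]$. Here each $Z_j\subset C_M$ is the zero scheme of a section with prescribed restriction to $C_{\infty,M}$, and such sections have no base point on $C_M$. We may choose them in finite-dimensional affine spaces over $M$, which we view as affine spaces over $k$. Over an algebraic closure of $k$, the $\Gamma$-conjugates of a section then vary independently. As $k$ is infinite, a general choice makes the conjugates of $Z_j$ pairwise disjoint on the closed fiber, and hence pairwise disjoint.

It follows that $Z_j$ maps isomorphically onto its norm $Z_j'\subset C$. So $Z_j'^*=0$ by (2). The divisors $g_0+Z_0'$ and $g_1+Z_1'$ have the same class. By (1) and (3), $g_0^*=g_1^*$.
\end{proof}

\begin{cor}\label{cor:free}
Let $B$ be a central simple algebra over any field $k$, and let $S$ be the henselization of $k[x_1,\dots,x_n]$ at the origin. Then $\Kinf(B\otimes_kS)/\ell\simeq\Kinf(B)/\ell$ for every prime $\ell$.
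\end{cor}
\begin{proof}
If $B$ is split, this is \S\ref{sec:trace}(c). So we may assume that $k$ is infinite.

The map $\Psi(S)\to\Psi(k)$ is split surjective. A class in the kernel is defined on an \'etale neighborhood of the origin, so it dies over the completion of $S$ by Lemma \ref{lem:curve}. It then dies over a finitely generated $S$-subalgebra of the completion. By Artin approximation this subalgebra retracts onto $S$. Hence $\Psi(S)\simeq\Psi(k)$.

By (\ref{eqn:etale}) and \S\ref{sec:trace}(b), the analogue of $\Psi/\ell$ for $\TC$ is zero. We thus have a cofiber sequence
\begin{align*}
\big(\Kinf(B\otimes_kS\otimes_kM)/\ell\big)_{h\Gamma}\rightarrow\Kinf(B\otimes_kS)/\ell\rightarrow\Psi(S)/\ell,
\end{align*}
and a similar one with $k$ in place of $S$. The left-hand terms agree by the split case, and we have just seen that the right-hand terms agree.
\end{proof}

\subsection{Finiteness}
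Let $N$ be an ideal in the Jacobson radical of a ring $R$. Put
\begin{align*}
\mathcal K(N)=\fib\big(\tau_{\ge1}K(R,N)\rightarrow\TC(R,N)\big)/\ell.
\end{align*}
The relative $K$-groups in degrees at most $0$ satisfy excision, and $K_0(R,N)=0$. So by \S\ref{sec:trace}, $\mathcal K(N)$ depends only on the nonunital ring $N$. The functor $\mathcal K$ takes short exact sequences to fiber sequences, vanishes on nilpotent rings, and commutes with filtered colimits.

Let $\mathfrak o$ be a field or a discrete valuation ring. Let $\mathcal H$ be the category of henselian nonunital commutative $\mathfrak o$-algebras (\cite[\S3]{CMM}). It is closed under passing to ideals and quotients. The free object $I_n$ on $n$ generators is the augmentation ideal of the henselization of $\mathfrak o[x_1,\dots,x_n]$ along $(x_1,\dots,x_n)$. Let $B$ be an $\mathfrak o$-algebra that is finite free as a module. For $I\in\mathcal H$, define
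\begin{align*}
\mathcal G(I)=\mathcal K(I\otimes_{\mathfrak o}B).
\end{align*}

\begin{lemma}\label{lem:finite}
Suppose that the functor $\mathcal G$ is nonzero. Then there is a least $i$ with $\pi_i\mathcal G\ne0$. Moreover, there are finitely many classes $\xi_j\in\pi_i\mathcal G(I_{n_j})$ whose images under all maps $I_{n_j}\to I$ generate $\pi_i\mathcal G(I)$, for every $I\in\mathcal H$.
\end{lemma}
\begin{proof}
This is the finiteness argument of \cite[\S4]{CMM}. We go through it to show that $B$ need not be commutative. Call a functor from $\mathcal H$ to spectra \emph{pseudocoherent} if it can be approximated, in any range of degrees, by a finite complex of the functors $I\mapsto\Sigma^\infty_+(I^{\times n})$. Such a functor is bounded below, and its lowest homotopy functor is finitely generated in the sense of the lemma. The following properties are established in \cite[\S\S2, 4]{CMM}, where the term is \emph{projectively pseudocoherent}.
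\begin{enumerate}[(a)]
\item Pseudocoherent functors form a thick subcategory. It is closed under tensor products, realizations of connective simplicial objects, and homotopy orbits by groups whose classifying space has finite skeleta.
\item A $1$-connective functor $X$ is pseudocoherent if $\Sigma^\infty_+\Omega^\infty X$ is.
\item If a functor $X$ to connective cyclotomic spectra is pseudocoherent as a functor to spectra, then so is $\TC(X)/\ell$.
\end{enumerate}

Put $N=I\otimes_{\mathfrak o}B$ and $R=\Z\ltimes N$. As an additive group, $N$ is a fixed finite power of $I$. By (a) and (b), the Eilenberg--Mac\,Lane spectrum of $R$ is pseudocoherent in $I$. Hence so are $\THH(R)$ and $\TC(R)/\ell$.

Next, $GL_m(R)=(1+M_m(N))\rtimes GL_m(\Z)$. The underlying set of $1+M_m(N)$ is a finite power of $I$, and $BGL_m(\Z)$ has a model with finite skeleta. So $\Sigma^\infty_+BGL_m(R)$ is pseudocoherent by (a). The ring $R$ has the same stable rank as $\Z$. Homological stability (\cite{vdK}) therefore holds in a range independent of $I$, and $\Sigma^\infty_+BGL(R)$ is pseudocoherent. By (b), so is $\tau_{\ge1}K(R)$. Thus $\mathcal G$ is pseudocoherent.
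\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
First let $\mathfrak o=k$ be a field and let $B$ be central simple over $k$. Corollary \ref{cor:free} says that $\mathcal G(I_n)=0$ for all $n$. By Lemma \ref{lem:finite},
\begin{align}\label{eqn:field}
\mathcal K(I\otimes_kB)=0\quad\text{for every henselian nonunital commutative $k$-algebra $I$.}
\end{align}

Now take $\mathfrak o=\OO$ and $B=\Lambda$. Let $I\in\mathcal H$ and $m\ge1$. The surjection
\begin{align*}
(I/\pi^mI)\otimes_\OO\Lambda\rightarrow(I/\pi I)\otimes_\kappa E
\end{align*}
has nilpotent kernel. If $k$ is the center of $E$, then $(I/\pi I)\otimes_\kappa k$ is henselian. So $\mathcal G(I/\pi^mI)=0$ by (\ref{eqn:field}), and
\begin{align}\label{eqn:scale}
\mathcal G(\pi^mI)\simeq\mathcal G(I).
\end{align}

Suppose that $\mathcal G\ne0$, and let $i$ and $\xi_j$ be as in Lemma \ref{lem:finite}. Let $[\pi]$ be the endomorphism of $I_n$ that multiplies each generator by $\pi$. The colimit of $I_n$ along $[\pi]$ is the maximal ideal of the henselization of $F[x_1,\dots,x_n]$ at the origin. The functor $\mathcal G$ vanishes on it, by (\ref{eqn:field}) for $D$. So a single power $[\pi]^m$ kills all the $\xi_j$.

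Every composite $I_n\to\pi^mI\to I$ factors through $[\pi]^m$. Hence $\pi_i\mathcal G(\pi^mI)\to\pi_i\mathcal G(I)$ is zero for all $I$. By (\ref{eqn:scale}), $\pi_i\mathcal G=0$, which is a contradiction.

Thus $\mathcal G=0$. In particular $\mathcal K(\pi\Lambda)=0$, and so $\mathcal K(J)=0$. The rings $\Lambda$ and $E$ are regular and have the same $K_0$. Therefore $\mathcal K(J)$ is the fiber of $\Kinf(\Lambda)/\ell\to\Kinf(E)/\ell$.
\end{proof}

\section{Applications to higher local fields}\label{sec:app}

\subsection{The Quillen--Lichtenbaum problem}
\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $A=D$ is a division algebra, and we use induction on $n$. If $n=0$, then $D$ is a finite field. In that case $K(D;\Z_\ell)$ is the connective cover of $K^{\Sel}(D;\Z_\ell)$ for every $\ell$, so $\Phi_\ell(D)$ is $(-2)$-truncated.

Let $n\ge1$. The center of $E$ is an $(n-1)$-dimensional local field, so $\Phi_\ell(E)$ is $(n-3)$-truncated. Hence $\cofib(\theta)$ is $(n-2)$-truncated. If $\kappa$ has characteristic $p$, then it is isomorphic to $\mathbb F_q((t_1))\cdots((t_{n-1}))$ and has $p$-rank $n-1$. So, by Theorem \ref{thm:main}, the cofiber of $\cofib(\theta)\to\Phi_\ell(D)$ is $(n-3)$-truncated in all cases. Thus $\Phi_\ell(D)$ is $(n-2)$-truncated.
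\end{proof}

Put $W=\Q_\ell/\Z_\ell$. By Theorem \ref{thm:local}, the homotopy groups of $\Phi_\ell(A)$ with coefficients in $W$ vanish above degree $n-1$. Therefore
\begin{align}\label{eqn:inj}
K_i(A;W)\rightarrow K_i^{\Sel}(A;W)\quad\text{is injective for }i\ge n.
\end{align}
We will combine this with the exact sequence
\begin{align}\label{eqn:bock}
0\to K_i(A)\otimes W\to K_i(A;W)\to K_{i-1}(A)\{\ell\}\to0.
\end{align}

\subsection{Torsion in characteristic $p$}
\begin{proof}[Proof of Theorem \ref{thm:charp}]
Take $\ell=p$ and $i\ge n$. The center $F$ has $p$-rank $n$, so $\nu(i+1)=0$. By (\ref{eqn:ssp}) and (\ref{eqn:inj}), the second map in
\begin{align*}
K_i^M(F)\otimes W\rightarrow K_i(A;W)\rightarrow H^0(F,\nu(i))=K_i^M(F)\otimes W
\end{align*}
is injective. The composite is multiplication by $\deg A$ on a divisible group, so it is surjective. Hence the first map is surjective. It factors through $K_i(A)\otimes W$, so $K_{i-1}(A)\{p\}=0$ by (\ref{eqn:bock}).

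If $j>n$, then $\nu(j)=0$, and so $K_j(A)\otimes W=0$. As $K_j(A)$ has no $p$-torsion, it is uniquely $p$-divisible.
\end{proof}

\subsection{The reduced norm on $K_2$}
We use two facts from \cite{Su}. The reduced norm on $K_2$ commutes with extension of the base field, and it is the Morita isomorphism for split algebras. Also, $K_2(F)\to K_2(L)$ is injective whenever $F$ is algebraically closed in $L$.

\begin{proof}[Proof of Theorem \ref{thm:sk2}]
An element of $SK_2(A)$ dies over every splitting field of $A$. By transfer from a finite splitting field, it is torsion. So it suffices to show that $SK_2(A)\{\ell\}=0$ for each prime $\ell$. For $\ell=\chr F$ this is Theorem \ref{thm:charp}. Let $\ell\ne\chr F$, and consider the edge map
\begin{align*}
\varepsilon\colon K_3(A;W)\rightarrow K_3^{\Sel}(A;W)\rightarrow H^1(F,W(2))
\end{align*}
of (\ref{eqn:ss}).

Since $K(F)\to K(A)$ is a rational equivalence, $K_3(F)\otimes W\to K_3(A)\otimes W$ is surjective. On cohomology, $K(F)\to K(A)$ acts as multiplication by $\deg A$. So $\varepsilon(K_3(A)\otimes W)$ is the image of the divisible group $K_3(F)\otimes W$ in (\ref{eqn:k3}). By (\ref{eqn:bock}) and (\ref{eqn:k3}), $\varepsilon$ induces a map
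\begin{align*}
\bar\varepsilon\colon K_2(A)\{\ell\}\rightarrow K_2(F)\{\ell\}.
\end{align*}
This construction works over any finitely generated extension of $F$, and it commutes with extension of the field.

We claim that $\bar\varepsilon$ is injective over $F$. As $F$ has cohomological dimension $4$, the kernel of $K_3^{\Sel}(A;W)\to H^1(F,W(2))$ is a quotient of $H^3(F,W(3))=K_3^M(F)\otimes W$. This group is divisible, so the kernel lies in the image of $K_3(F)\otimes W$. By (\ref{eqn:inj}) with $i=n=3$, we get $\ker\varepsilon\subseteq K_3(A)\otimes W$. This proves the claim.

Finally, let $x\in SK_2(A)\{\ell\}$, and let $L$ be the function field of the Severi--Brauer variety of $A$. Then $x$ dies over $L$, so $\bar\varepsilon(x)$ dies in $K_2(L)$. Since $F$ is algebraically closed in $L$, we have $\bar\varepsilon(x)=0$. Hence $x=0$.
\end{proof}

\begin{question}\label{q:end}
Let $\kappa$ be any field of characteristic $p$ and $p$-rank $r$. Is there an integer $m$, depending only on $r$, such that $\Phi_p(E)$ is $m$-truncated for every central simple $\kappa$-algebra $E$? By Theorem \ref{thm:main}, a positive answer would give a bound at $p$, independent of the index, over every complete discretely valued field with residue field of finite $p$-rank.
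\end{question}

\end{document}
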